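\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\bm{\mathrm E}}
\newcommand{\Prob}{\bm{\mathrm P}}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\D}{\mathsf D}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tin}{\theta_{\rm in}}
\newcommand{\tout}{\theta_{\rm out}}

\title{Degenerate fast-oscillating perturbations of Hamiltonian systems:\\ convergence on the Reeb graph and its rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

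\begin{document}
\maketitle

\begin{abstract}
We study slow-fast systems whose averaged slow motion is a planar Hamiltonian flow with saddle points. Yan proved that, on a long time scale, the projection of the slow component to the Reeb graph converges to a diffusion, provided that the fast motion is an autonomous elliptic diffusion, the perturbation has full rank, and a H\"ormander condition holds on the separatrices. We prove the convergence without the H\"ormander condition, for perturbations that may have rank one, for fast motions that may jump and may depend on the slow variable, and for separatrices with any number of saddles. We also show that the weak error is $O(\sqrt\e\,|\log\e|)$, uniformly in the starting point, and that it is not $o(\sqrt\e)$. The result applies, for example, to a multi-well oscillator driven by telegraph noise.
\end{abstract}

\section{Introduction}

Let $(\bm X^\e_t,\bm\xi^\e_t)$ be a Markov process on $\R^2\times E$ with generator
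\begin{equation}\label{eq:system}
b(x,y)\cdot\nabla_x+\frac1\e L_x .
\end{equation}
Here $E$ is compact and, for each $x$, $L_x$ is a Markov generator acting in the variable $y\in E$, with invariant probability measure $\mu_x$. Thus $\bm X^\e$ solves an ordinary differential equation with a rapidly varying random right-hand side. On bounded time intervals it follows the flow of $\bar b(x)=\int b(x,y)\,d\mu_x(y)$, up to fluctuations of order $\sqrt\e$ (cf.\ \cite{Kh}). We are interested in the case $\bar b=\nabla^\perp H=(-\partial_2H,\partial_1H)$. The energy $H$ then needs a time of order $\e^{-1}$ to change, so we work with
\[
(X^\e_t,\xi^\e_t)=(\bm X^\e_{t/\e},\bm\xi^\e_{t/\e}).
\]

For a Hamiltonian with one well, Borodin and Freidlin \cite{BF} showed that $H(X^\e_t)$ converges to a diffusion. With several wells, the natural state space of the limit is the Reeb graph of $H$, and gluing conditions have to be prescribed at its vertices. For white-noise perturbations this theory is due to Freidlin and Wentzell \cite{FW93,FW94}. Freidlin and Weber \cite{FWeb} extended it to oscillators, where the white noise is degenerate, and Barret and von Renesse \cite{BR} gave an approach through Dirichlet forms.

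For slow-fast systems, convergence on the graph was proved by Yan \cite{Yan}, whose theorem is the strongest earlier result that we know of. It assumes that $L_x=L$ is an elliptic operator on a torus that does not depend on $x$, that the vectors $b(x,y)-\bar b(x)$ span $\R^2$ at every $x$, that the parabolic H\"ormander condition holds on the separatrices, and that each separatrix carries a single saddle. The proof shows that a Markov chain on the separatrix mixes in total variation, using a local limit theorem and hypoelliptic density bounds. It gives no rate. The spanning condition excludes a particle subject to a random force, since a force acts on the momentum only.

In this paper we strengthen that theorem in two ways. First, we remove the four assumptions just listed. What remains of non-degeneracy is that the perturbation is not tangent to an entire closed orbit and that, at a critical point, it does not lie in the stable subspace. The fast motion can be a diffusion or a finite Markov chain with coefficients depending on $x$, or any uniformly ergodic Feller process on $E$. Second, we prove that expectations of regular test functions converge at the rate $\sqrt\e\,|\log\e|$, uniformly in the starting point, and that no rate better than $\sqrt\e$ is possible. The upper bound also holds for white noise. We have not found such a bound in the literature in that case either.

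The idea of the proof is to correct test functions instead of following excursions. Two correctors in the fast variable, as in \cite{PSV}, replace the generator of $(X^\e,\xi^\e)$ by an operator $\cG=\e^{-1}\bar b\cdot\nabla+\cM$ on the plane, with $\cM$ of second order, at the cost of $\e$ times three derivatives of the test function. Given a function $f$ in the domain of the limiting operator $\cL$, we then construct a function $\varphi$ on the plane with $\varphi\approx f$ and $\cG\varphi\approx\cL f$. In a layer of width $\sqrt\e$ around a separatrix, $\varphi$ is built from solutions of heat equations that are coupled at the saddles, and the gluing condition is what makes this system solvable. The third derivatives of $\varphi$ in the layer are of order $\e^{-1}$. Hence the errors there are essentially of order one, and it is enough to show that the process spends time $O(\sqrt\e\,|\log\e|)$ in the layer.

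Deriving gluing conditions from the solvability of a boundary-layer problem is an idea of Sowers \cite{So03,So05,So07}, who developed it for white noise. The layer equation goes back to Childress \cite{Ch}. Novikov, Papanicolaou and Ryzhik \cite{NPR} justified it, with error bounds, for steady advection-diffusion in cellular flows. The ingredients that we add are an explicit smoothing of the layer at the saddles, which controls three derivatives and needs no ellipticity (Lemma~\ref{lem:corner}), and an occupation bound that uses only the approximate generator (Lemma~\ref{lem:occ}).

\medskip
\noindent\textbf{\textit{Plan of the paper.}}
Section~\ref{sec:main} contains the assumptions, the theorem, and the proposition to which the theorem is reduced. Section~\ref{sec:prelim} describes a neighborhood of a separatrix and the diffusion approximation. The correctors inside the domains and on the separatrices are constructed in Sections~\ref{sec:inside} and~\ref{sec:layer}, and they are combined in Section~\ref{sec:proof}. Derivative estimates, the occupation bound and tightness are proved in the appendices.

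\section{Main result}\label{sec:main}

We write $\delta=\sqrt\e$ and $\Lambda=|\log\e|$, and always take $\e$ small. The uniform norm is $\|\cdot\|$. Constants, including those implicit in $\lesssim$ and $O(\cdot)$, may depend on the coefficients and on the numbers $R$ and $T$ fixed below, but not on $\e$ or on the starting point. Vector fields act as derivations, so that $\bar b\,G=\bar b\cdot\nabla G$.

\medskip
\noindent\textbf{\textit{Notation.}}
\begin{enumerate}[(i)]
\item $\mathbb G$ is the Reeb graph of $H$, that is, the space of connected components of level sets, and $\pi:\R^2\to\mathbb G$ is the projection. The edges $I_k$ are parametrized by the value $h$ of $H$, and $U_k$ is the preimage of the interior of $I_k$. A vertex is \emph{exterior} if its preimage is an extremum. It is \emph{interior} if its preimage, then called a separatrix, contains a saddle. We write $I_k\sim O$ if $O$ is an end of $I_k$.
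\item We fix $T>0$ and a number $R$ larger than all critical values. Let $K=\{H\le R\}$, $\mathbb G_R=\pi(K)$ and $O_R=\pi(\partial K)$. Let $\tau$ be the hitting time of $\partial K$ by $X^\e$, and $Y^\e_t=\pi(X^\e_{t\wedge\tau})$.
\item For a function $G(x,y)$, put $\bar G(x)=\int G(x,y)\,d\mu_x(y)$, and let $\hat G$ be the solution of
\[
L_x\hat G=\bar G-G,\qquad \int\hat G\,d\mu_x=0,
\]
provided by (A2) below. With $u=\hat b$, define
\[
\cM\varphi=\overline{b\cdot\nabla_x(u\cdot\nabla\varphi)}=\tfrac12\sum_{i,j}a_{ij}\partial_{ij}\varphi+\beta\cdot\nabla\varphi,
\qquad a_{ij}=\overline{b_iu_j+b_ju_i},\qquad \beta_j=\overline{b\cdot\nabla_xu_j}.
\]
The matrix $a$ is non-negative, since $l\cdot al=-2\int(l\cdot u)L_x(l\cdot u)\,d\mu_x\ge0$ for $l\in\R^2$. Put $A=\nabla H\cdot a\nabla H$ and $B=\cM H$.
\item $\Phi_t$ is the flow of $\bar b$, and $\oint G\,dt=\oint G\,dl/|\nabla H|$ is the integral over one period of the closed orbit in $U_k$ at level $h$. Put
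\[
Q_k(h)=\oint dt,\qquad P_k(h)=\oint A\,dt,\qquad S_k(h)=\oint B\,dt,\qquad
\cL_kf=\frac{\frac12P_kf''+S_kf'}{Q_k}.
\]
\end{enumerate}

\noindent\textbf{\textit{Assumptions.}}
\begin{enumerate}[({A}1)]
\item $H$ is smooth, tends to $+\infty$ at infinity, and has finitely many critical points, all non-degenerate.
\item $E$ is a compact metric space, and $(X^\e,\xi^\e)$ is a Markov family with c\`adl\`ag paths, defined for all times, with $\dot X^\e_t=\e^{-1}b(X^\e_t,\xi^\e_t)$. There is an algebra $\mathcal C$ of continuous functions on $\R^2\times E$, smooth in $x$, which is closed under $\partial_{x_1},\partial_{x_2}$ and contains $C^\infty(\R^2)$ and the components of $b$. For each $G\in\mathcal C$, the function $\bar G$ is smooth, $\hat G$ exists in $\mathcal C$, and
\begin{equation}\label{eq:mart}
\hat G(X^\e_t,\xi^\e_t)-\int_0^t\big(\e^{-2}L_x\hat G+\e^{-1}b\cdot\nabla_x\hat G\big)(X^\e_s,\xi^\e_s)\,ds
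\end{equation}
is a local martingale.
\item $\bar b=\nabla^\perp H$.
\item $A$ does not vanish identically on any non-constant closed orbit. At each critical point, the range of $a$ is not contained in the stable subspace of $\nabla\bar b$. (At an extremum this means that $a\neq0$.)
\end{enumerate}

\begin{remark}\label{rem:examples}
Provided that the process does not explode, (A2) holds in each of the following cases.
\begin{enumerate}[(a)]
\item $E$ is a closed connected manifold, $L_x$ is an elliptic diffusion generator, and all coefficients are smooth in $(x,y)$.
\item $E$ is finite, $L_x$ is an irreducible rate matrix, and all coefficients are smooth in $x$.
\item $L_x=L$ generates a Feller process with $\|e^{tL}G-\mu(G)\|\le Ce^{-ct}\|G\|$, and $b\in C^\infty(\R^2;C(E))$.
\end{enumerate}
In (a) and (b), let $\mathcal C$ consist of all smooth functions. The map $(G,c)\mapsto(L_xG-c,G(y_0))$, with $c\in\R$ and $y_0$ fixed, is an isomorphism (of H\"older spaces in case (a)) that depends smoothly on $x$. This gives the smoothness of $\bar G$ and $\hat G$. In (c), take $\mathcal C=C^\infty(\R^2;C(E))$ and $\hat G=\int_0^\infty e^{tL}(G-\bar G)\,dt$. Then \eqref{eq:mart} follows from the product rule when $G(x,y)=G_1(x)G_2(y)$, and by approximation in general.

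In (a) and (b), $\int GL_xG\,d\mu_x=0$ only for constant $G$. Hence the range of $a(x)$ is the span of the vectors $b(x,y)-\bar b(x)$, $y\in E$, and (A4) is the condition described in the introduction.
\end{remark}

We shall see in Section~\ref{sec:geom} that $P_k$ has a positive limit $p_k$ at an interior vertex $O\sim I_k$.

\begin{definition}\label{def:L}
The domain $D(\cL)$ consists of the functions $f\in C(\mathbb G_R)$ with the following properties:
\begin{enumerate}[(i)]
\item $f$ is $C^2$ inside the edges, and the functions $\cL_kf$ extend to a function $\cL f\in C(\mathbb G_R)$ with $\cL f(O_R)=0$;
\item at each interior vertex $O$, the slopes $c_k=\lim_{h\to H(O)}f'(h)$ along the edges $I_k\sim O$ satisfy
\begin{equation}\label{eq:gluing}
\sum_{I_k\sim O}\pm\,p_kc_k=0,
\end{equation}
where $\pm$ is the sign of $H-H(O)$ on $U_k$.
\end{enumerate}
For $f\in D(\cL^n)$, we put $\|f\|_n=\sum_{j\le n}\|\cL^jf\|$.
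\end{definition}

By Lemma~\ref{lem:reg}, $\cL$ generates a diffusion $Y^R$ on $\mathbb G_R$, absorbed at $O_R$. These diffusions are consistent as $R$ grows, and they define a diffusion $Y$ on $\mathbb G$, up to a possible explosion. Every space $D(\cL^n)$ contains the dense algebra of functions that are smooth on the edges and constant near each vertex. We measure the weak error by
\[
\Delta^\e_t(F)=\sup_{x\in K,\,y\in E}\big|\E_{(x,y)}F(Y^\e_t)-(e^{t\cL}F)(\pi(x))\big|.
\]

\begin{theorem}\label{thm:main}
Assume (A1)--(A4).
\begin{enumerate}[(a)]
\item For each starting point $(x,y)\in K\times E$, $Y^\e$ converges weakly in $C([0,\infty),\mathbb G_R)$ to $Y^R$ started at $\pi(x)$. If $Y$ does not explode, then $\pi(X^\e)$ converges weakly to $Y$, for every starting point.
\item There is a constant $C$ such that, for all $F\in D(\cL^6)$ and all small $\e$,
\[
\sup_{t\le T}\Delta^\e_t(F)\le C\|F\|_6\,\sqrt\e\,|\log\e|.
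\]
\item If $H$ has a saddle, there are $F\in D(\cL^6)$ and $c,t_0,t_1>0$ such that, for all small $\e$ and all $t\in[0,t_1]$,
\[
\Delta^\e_t(F)+\Delta^\e_{t+\e t_0}(F)\ge c\sqrt\e .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) contains the main theorem of \cite{Yan}. The setting there is a special case of Remark~\ref{rem:examples}(a), with $a>0$ everywhere, and the coefficients $A_k,B_k$ of \cite{Yan} are $P_k/Q_k$ and $S_k/Q_k$. It is also assumed there that $\nabla^2H$, $b-\bar b$ and $\nabla_x(b-\bar b)$ are bounded. Then $|\nabla H|^2\lesssim1+|H|$, so $A+|B|\lesssim1+|H|$ and $Y$ does not explode.
\end{remark}

\begin{remark}
Consider the oscillator $\ddot q+U'(q)=G(\xi_{t/\e})$. Let $U$ be a smooth potential that tends to $+\infty$ and has finitely many critical points, all non-degenerate. Let $\xi$ be as in Remark~\ref{rem:examples}(c), with $\bar G=0$ and $\Sigma=2\,\overline{G\hat G}>0$. The telegraph signal is an example. With $x=(p,q)$ and $H=p^2/2+U(q)$, we get $\cM=\frac\Sigma2\partial_p^2$ and $A=\Sigma p^2$. The $p$-axis is never a stable direction, so (A4) holds. If $\mathcal A_k(h)$ is the area enclosed by the orbit, then
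\[
\cL_kf=\frac{\Sigma}{2\mathcal A_k'}(\mathcal A_kf')',
\]
the weights $p_k$ are proportional to the limits of these areas, and $Y$ does not explode. The barriers may have equal heights.
\end{remark}

\begin{remark}
The proofs of (a) and (b) use the process only through Lemma~\ref{lem:diff}. They therefore apply to the white-noise diffusion with generator $\e^{-1}\nabla^\perp H\cdot\nabla+\cM$, for any smooth $\beta$ and $a\ge0$ satisfying (A4). Some condition at the saddles is necessary: if $b(x,\cdot)\equiv0$ at a saddle $x$, the process started there never moves. We do not know whether the logarithm in (b) can be removed.
\end{remark}

Parts (a) and (b) follow from a quantitative form of the martingale problem.

\begin{proposition}\label{prop:key}
For each $f\in D(\cL^5)$ and each starting point in $K\times E$, there is a martingale $M_t$ with $M_0=0$ such that
\[
\E\sup_{t\le T}\Big|f(Y^\e_t)-f(Y^\e_0)-\int_0^t\cL f(Y^\e_s)\,ds-M_t\Big|\lesssim\|f\|_5\,\delta\Lambda .
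\]
\end{proposition}

\section{Preliminaries}\label{sec:prelim}

\subsection{Neighborhood of a separatrix}\label{sec:geom}

Whenever we work near an interior vertex $O$, we denote its separatrix by $\gamma$, normalize $H$ so that $H=0$ on $\gamma$, and write
\[
z=H/\delta,\qquad \omega=(1+z^2)^{-1}.
\]

By the Morse lemma, each saddle on $\gamma$ has local coordinates in which
\[
H=x_1x_2,\qquad \bar b=J(x)(x_1\partial_1-x_2\partial_2),\qquad J>0 .
\]
We keep the letter $a$ for the second-order coefficients of $\cM$ in these coordinates, so that $A=a_{11}x_2^2+2a_{12}x_1x_2+a_{22}x_1^2$. The stable manifold is $\{x_1=0\}$, and (A4) says that $a_{11}>0$ at the saddle. The \emph{box} of the saddle is $\{|x_1|,|x_2|\le r\}$, where $r$ is so small that the boxes are disjoint, lie in $K$, and have $a_{11}>0$ throughout. In a box we write $v=x_1/\delta$. We fix a smooth function $\zeta:\R\to[0,1]$ that equals $1$ on $[-r/3,r/3]$ and vanishes outside $(-2r/3,2r/3)$.

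Let $\cN$ be the component of $\{|H|\le h_0\}$ that contains $\gamma$. We take $h_0<r^2/9$ so small that $\cN\subset K$, that $\cN$ contains no critical points off $\gamma$, and that the sets $\cN$ of different vertices are disjoint. On $\cN$ we have $|H|\lesssim|\nabla H|^2$. Both $r$ and $h_0$ may be decreased later, independently of $\e$.

The orbits on $\gamma$ other than the saddles are called \emph{connections}, and they form a finite set $\mathcal E$. Removing the open boxes of size $2r/3$ from $\cN$ leaves one \emph{strip} around each connection. For $e\in\mathcal E$, put
\[
p_e=\int_eA\,dt .
\]
This is finite because $A/|\nabla H|$ is bounded, and positive because $a_{11}>0$ at the saddle where $e$ ends.

Let $U_{k_\pm(e)}$ be the domain adjacent to $e$ on the side where $\pm H>0$. Two connections leave the saddle where $e$ ends. We denote by $e^\pm$ the one that nearby orbits with $\pm H>0$ follow after $e$. The maps $e\mapsto e^+$ and $e\mapsto e^-$ are permutations of $\mathcal E$, and their cycles are the sets $\{e:k_\pm(e)=k\}$. Consequently $P_k(h)\to p_k=\sum_{e:\,k_\pm(e)=k}p_e>0$, and \eqref{eq:gluing} is equivalent to
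\begin{equation}\label{eq:gluing2}
\sum_{e\in\mathcal E}p_e\,(c_{k_+(e)}-c_{k_-(e)})=0 .
\end{equation}
The oriented graph $\gamma$ is connected, and two connections enter and two leave each saddle. It therefore has an Euler circuit, so any connection can be reached from any other by steps $e\mapsto e^\pm$.

\subsection{Diffusion approximation}

Put $\cG=\e^{-1}\bar b\cdot\nabla+\cM$ and $|\varphi|_3=|\nabla\varphi|+|\nabla^2\varphi|+|\nabla^3\varphi|$.

\begin{lemma}\label{lem:diff}
For $\varphi\in C^3(K)$,
\[
\varphi(X^\e_{t\wedge\tau})-\varphi(X^\e_0)-\int_0^{t\wedge\tau}\cG\varphi(X^\e_s)\,ds=M_t+\rho_t,
\]
where $M$ is a martingale with $M_0=0$ and
\[
|\rho_t|\lesssim\e\|\nabla\varphi\|+\e^2\|\nabla^2\varphi\|+\e\int_0^{t\wedge\tau}|\varphi|_3(X^\e_s)\,ds .
\]
\end{lemma}

\begin{proof}
Let
\[
\varphi_1=u\cdot\nabla\varphi,\qquad
\varphi_2=\sum_{i,j}\widehat{b_iu_j}\,\partial_{ij}\varphi+\sum_j\widehat{b\cdot\nabla_xu_j}\,\partial_j\varphi .
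\]
Then $L_x\varphi_1=(\bar b-b)\cdot\nabla\varphi$ and $L_x\varphi_2=\cM\varphi-b\cdot\nabla_x\varphi_1$. Since $X^\e$ is Lipschitz before $\tau$, the product rule and \eqref{eq:mart} show that $(\varphi+\e\varphi_1+\e^2\varphi_2)(X^\e_t,\xi^\e_t)$ has drift $\cG\varphi+\e\,b\cdot\nabla_x\varphi_2$. The stopped local martingale part is bounded on bounded time intervals, so it is a martingale. Finally, $|\varphi_1|\lesssim|\nabla\varphi|$, $|\varphi_2|\lesssim|\nabla\varphi|+|\nabla^2\varphi|$ and $|\nabla_x\varphi_2|\lesssim|\varphi|_3$.
\end{proof}

Let $m(\cdot)=\E\int_0^{T\wedge\tau}\bm1\{X^\e_s\in\cdot\}\,ds$ be the occupation measure. Its mass is at most $T$, and Lemma~\ref{lem:diff} gives
\begin{equation}\label{eq:weak}
\Big|\int\cG\varphi\,dm\Big|\lesssim\|\varphi\|+\e\sup|\varphi|_3 .
\end{equation}
In Appendix~\ref{app:occ} we deduce the following bounds from \eqref{eq:weak} alone.

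\begin{lemma}\label{lem:occ}
For each interior vertex, $\displaystyle\int_\cN|\nabla H|^2\omega\,dm\lesssim\delta$ and $\displaystyle\int_\cN\omega\,dm\lesssim\delta\Lambda$.
\end{lemma}

\section{Averaging inside one domain}\label{sec:inside}

Near an interior vertex we write $\D=h\,d/dh$. The next lemma is proved in Appendix~\ref{app:der}.

\begin{lemma}\label{lem:reg}
The operator $\cL$ generates a Feller process on $\mathbb G_R$ with continuous paths. The slopes of $f\in D(\cL)$ satisfy $|c_k|\lesssim\|f\|_1$. If $\|f\|_5\le1$, then, outside any fixed neighborhood of the interior vertices, $f$ is bounded in $C^5$ and $\cL f$ is bounded in $C^3$, up to the exterior vertices and $O_R$. Near an interior vertex,
\begin{equation}\label{eq:freg}
|\D^jf'|+|\D^j\cL f|\lesssim1,\qquad|\D^jf''|\lesssim|\log|h||,\qquad0\le j\le3 .
\end{equation}
\end{lemma}

Fix $f$ with $\|f\|_5\le1$. We use the same letter for a function on the graph and for its composition with $\pi$. Off the separatrices, put
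\[
g=\cM f-\cL f=\tfrac12Af''+Bf'-\cL f,\qquad w(x)=-\frac1Q\int_0^Qs\,g(\Phi_sx)\,ds,
\]
where $Q=Q_k(H(x))$ for $x\in U_k$. By the definition of $\cL_k$, $\oint g\,dt=0$. Hence $\oint w\,dt=0$, and an integration by parts gives $\bar b\,w=-g$. Therefore
\begin{equation}\label{eq:bulk}
\cG(f+\e w)=\cL f+\e\cM w .
\end{equation}

\begin{lemma}\label{lem:w}
Outside any fixed neighborhood of the separatrices, $f$ and $w$ are bounded in $C^3$. On $\cN\setminus\gamma$,
\[
|g|\lesssim1+|\nabla H|^2|\log|H||,\qquad
|\nabla^jw|\lesssim|\log|H||\,\Big(\frac{|\nabla H|}{|H|}\Big)^j,\qquad0\le j\le3 .
\]
\end{lemma}

\begin{proof}
Away from the separatrices, $g$ is bounded in $C^3$ by Lemma~\ref{lem:reg}, and the period is smooth and positive, also at the extrema (Lemma~\ref{lem:ext}). This gives the first claim.

On $\cN$ we use the vector field $V$ and the function $\kappa$ of Lemma~\ref{lem:V}. A \emph{word} is a composition of the derivations $V$ and $\bar b$. On functions of $H$, $V$ acts as $\D$ and $\bar b$ acts as zero. Also $ZA=O(|\nabla H|^2)$ for every word $Z$. So \eqref{eq:freg} gives
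\[
|Zg|\lesssim1+|\nabla H|^2|\log|H||
\]
for words of length at most $3$. By \eqref{eq:period}, $\oint|Zg|\,dt\lesssim|\log|h||$.

We claim that $|V^jw|\lesssim|\log|H||$ for $0\le j\le3$. By \eqref{eq:comm}, $\bar b\,V^jw=-(V-\kappa)^jg$, so the oscillation of $V^jw$ along an orbit is $O(|\log|h||)$. Also by \eqref{eq:comm}, $\oint(V-\kappa)^jw\,dt=\D^j\oint w\,dt=0$. Hence the mean of $V^jw$ along the orbit is bounded by a constant times $\sum_{i<j}\sup|V^iw|$, the supremum being over the orbit. The claim follows by induction.

If a word contains $\bar b$, we use \eqref{eq:comm} to move one factor $\bar b$ to the right, where it turns $w$ into $-g$. Thus $|Zw|\lesssim|\log|H||$ for all words of length at most $3$, and \eqref{eq:words} completes the proof.
\end{proof}

\section{Boundary layer on the separatrix}\label{sec:layer}

Fix an interior vertex and slopes $(c_k)$ that satisfy \eqref{eq:gluing2}. All objects constructed in this section are linear in $(c_k)$, which ranges over a finite-dimensional space. So the estimates are uniform for bounded slopes.

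Let $n_p$ be the centered Gaussian density of variance $p$. A smooth function of $z$ is \emph{negligible} at $+\infty$ if it and all its derivatives decay there faster than any power, and similarly at $-\infty$. If $G$ has polynomial growth and decays faster than any power at $+\infty$, then $n_p*G$ is negligible at $+\infty$.

\subsection{The limiting layer problem}

\begin{lemma}\label{lem:layer}
There are constants $d_k$ and smooth functions $\phi_e(z)$ of linear growth such that the functions
\[
\Psi_e(\theta,\cdot)=n_{p_e-\theta}*\big(\phi_{e^+}\bm1_{z>0}+\phi_{e^-}\bm1_{z<0}\big),\qquad\theta<p_e,
\]
satisfy $\Psi_e(0,\cdot)=\phi_e$. For $k=k_\pm(e)$, the function $\Psi_e-c_kz-d_k$ is negligible at $\pm\infty$, locally uniformly in $\theta$.
\end{lemma}

Note that $\partial_\theta\Psi_e+\frac12\partial_z^2\Psi_e=0$, so the derivatives in $\theta$ are negligible as well.

\begin{proof}
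On $\mathcal E\times\R$, let $\lambda$ be the product of the counting and Lebesgue measures, and define
\[
(\mathsf S\phi)_e(z)=\phi_{e^{\sgn z}}(z),\qquad(\Pi\phi)_e=n_{p_e}*(\mathsf S\phi)_e .
\]
Then $\Pi$ is a Markov kernel, $\mathsf S$ preserves $\lambda$, and we have to solve $\Pi\phi=\phi$.

\textbf{Step 1: existence.} Let $\ell_e(z)=c_{k_\pm(e)}z$ for $\pm z\ge0$. Since $\mathsf S\ell=\ell$, the function $q=\Pi\ell-\ell$ has Gaussian tails, and by \eqref{eq:gluing2}
\[
\int q\,d\lambda=\tfrac12\sum_ep_e(c_{k_+(e)}-c_{k_-(e)})=0 .
\]
We find a bounded solution of $\phi^0-\Pi\phi^0=q$ by the splitting method (cf.\ \cite{Nu}).

Fix $e_0\in\mathcal E$, and let $\nu$ be the uniform distribution on $\{e_0^+\}\times[0,1]$. Let $\sigma$ be a small positive multiple of the indicator of $\{e_0\}\times[-1,1]$, so small that $\Pi_0=\Pi-\sigma\otimes\nu\ge\Pi/2$. Then $\Pi_0$ describes a chain that is killed with probability $\sigma$. Let $\chi_0$ be the indicator of $\{|z|\le z_0\}$. Since $e_0$ can be reached from every connection, the chain started in $\{|z|\le z_0\}$ is killed within a fixed number of steps with probability bounded below. Hence $\sum_n\Pi_0^n\chi_0$ is bounded, for any $z_0$.

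Let $W=e^{-|z|}$. As $|z|\to\infty$, $(n_p*W)/W\to e^{p/2}>1$. So for suitable $c,C,z_0>0$,
\[
cW\le\Pi W-W+C\chi_0=(1-\Pi)(1-W)+C\chi_0\le(1-\Pi_0)(1-W)+C\chi_0 .
\]
Applying $\Pi_0^n$ and summing, we see that $\sum_n\Pi_0^nW$ is bounded. As $|q|\lesssim W$, the function $\phi^0=\sum_{n\ge0}\Pi_0^nq$ is bounded, and
\begin{equation}\label{eq:poisson}
\phi^0-\Pi\phi^0=q-\nu(\phi^0)\,\sigma .
\end{equation}
Let $\chi_N(z)=\chi(z/N)$, where $\chi\in C_c^\infty(\R)$ and $\chi(0)=1$. Since $\|n_p*\chi_N-\chi_N\|_{L^1}=O(1/N)$,
\[
\int\chi_N\,\Pi\phi^0\,d\lambda=\int\chi_N\,\mathsf S\phi^0\,d\lambda+O(1/N)=\int\chi_N\,\phi^0\,d\lambda+O(1/N).
\]
Integrating \eqref{eq:poisson} against $\chi_N$ and letting $N\to\infty$, we get $\nu(\phi^0)\int\sigma\,d\lambda=\int q\,d\lambda=0$. Thus $\phi=\ell+\phi^0$ satisfies $\Pi\phi=\phi$. In particular, each $\phi_e$ is smooth.

\textbf{Step 2: behavior at infinity.} We treat $+\infty$; the other end is symmetric. Let $k=k_+(e)$. The function
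\begin{equation}\label{eq:onestep}
\phi_e-n_{p_e}*\phi_{e^+}=n_{p_e}*\big((\phi_{e^-}-\phi_{e^+})\bm1_{z<0}\big)
\end{equation}
is negligible at $+\infty$. Going once around the cycle of $e\mapsto e^+$, we find that $\phi_e-n_{p_k}*\phi_e$ is negligible there too.

Let $\tilde\phi$ be a smooth function that equals $\phi_e-c_kz$ for $z\ge1$ and vanishes for $z\le-1$. It is bounded, and $\tilde\phi-n_{p_k}*\tilde\phi$ is a Schwartz function. The Fourier multiplier $\varkappa^2/(1-e^{-p_k\varkappa^2/2})$ is smooth in $\varkappa\in\R$, and its derivatives grow polynomially. It maps $\tilde\phi-n_{p_k}*\tilde\phi$ to $-\tilde\phi''$, so $\tilde\phi''$ is a Schwartz function. Since $\tilde\phi$ is bounded, $\tilde\phi-d$ is negligible at $+\infty$ for some constant $d$. By \eqref{eq:onestep}, $d$ is the same along the cycle, and we call it $d_k$. Convolution with $n_{p_e-\theta}$ gives the claim for $\Psi_e$.
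\end{proof}

\subsection{The corrector near the saddles}

The function $\Psi_e$ may become discontinuous at $(\theta,z)=(p_e,0)$, which corresponds to a saddle. We now smooth it there on the scale $\delta$.

\begin{lemma}\label{lem:corner}
There are functions $\Psi^\e\in C^\infty(\cN)$ such that, on $\cN\cap\overline{U}_k$,
\begin{align}
|\nabla^j(\Psi^\e-c_kz-d_k)|&\lesssim\delta^{-j}\omega,\qquad0\le j\le3,\label{eq:c1}\\
|\cG(\delta\Psi^\e)-c_kB|&\lesssim\omega .\label{eq:c2}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Step 1: a model computation.} Let $\theta(x)$ be a smooth function, independent of $\e$, with values in a compact subset of $(-\infty,p_e)$ and with $\bar b\,\theta-A=O(|H|)$. Put $\psi=\Psi_e$. Since $\bar b\,H=0$ and $\psi_{zz}=-2\psi_\theta$,
\[
\cG\big(\delta\,\psi(\theta,z)\big)=\frac{\bar b\,\theta-A}{\delta}\,\psi_\theta+B\psi_z+(\nabla\theta\cdot a\nabla H)\psi_{\theta z}
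+\delta\Big(\psi_\theta\,\cM\theta+\tfrac12(\nabla\theta\cdot a\nabla\theta)\psi_{\theta\theta}\Big).
\]
The first coefficient is $O(|z|)$. By Lemma~\ref{lem:layer}, $\psi(\theta(x),z)$ satisfies \eqref{eq:c1} and \eqref{eq:c2} where $\pm H\ge0$, with $k=k_\pm(e)$.

\textbf{Step 2: the inner profile.} Consider one box. Let $\psi_\pm$ be the function $\Psi_e$ of the outgoing connection $\{x_2=0,\ \pm x_1>0\}$. Define
\[
\tout(x_1)=\int_0^{x_1}\frac{a_{22}}{J}(s,0)\,s\,ds,\qquad
\tin(x_2)=\int_0^{x_2}\frac{a_{11}}{J}(0,s)\,s\,ds=x_2^2\,\varsigma(x_2).
\]
These are the integrals of $A\,dt$ from the saddle to $(x_1,0)$ and from $(0,x_2)$ to the saddle. The function $\varsigma$ is smooth, and it is positive because $a_{11}>0$. We take $r$ so small that $\tout\le\frac12\min_ep_e$. For $v\in\R$ and $|x_2|\le r$, put
\begin{align*}
I(v,x_2)&=\int_\R\psi_{\sgn v'}(0,v'x_2)\,n_{\varsigma(x_2)}(v-v')\,dv',\\
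I_\pm(v,x_2)&=\int_\R\psi_\pm(0,v'x_2)\,n_{\varsigma(x_2)}(v-v')\,dv'=\psi_\pm(-\tin(x_2),vx_2).
\end{align*}
These functions are smooth and do not depend on $\e$. If $x_2\ne0$ and $e$ is the incoming connection through $(0,x_2)$, then $e^{\sgn(v'x_2)}$ is the outgoing connection on which $x_1$ has the sign of $v'$. Substituting $z'=v'x_2$, we obtain
\begin{equation}\label{eq:I}
I(v,x_2)=\Psi_e(p_e-\tin(x_2),vx_2).
\end{equation}
The heat equation for $\Psi_e$ and $\psi_\pm$ now shows that $\cG_0I=\cG_0I_\pm=0$, where
\[
\cG_0=J(0,x_2)(v\partial_v-x_2\partial_2)+\tfrac12a_{11}(0,x_2)\partial_v^2 .
\]
At $x_2=0$ this holds by continuity.

Let $\chi_++\chi_-=1$ be a smooth partition of unity on $\R$ with $\chi_\pm(v)=1$ for $\pm v\ge1$, and put
\[
\Xi=I-\chi_+(v)I_+-\chi_-(v)I_- .
\]
For $\pm v\ge1$ we have $\Xi=I-I_\pm$, which is an integral over $\{\pm v'<0\}$ only. Hence $\Xi$ and all its derivatives decay faster than any power of $|v|$, uniformly in $x_2$. Moreover, $\cG_0\Xi=0$ for $|v|\ge1$.

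\textbf{Step 3: definition of $\Psi^\e$.} In the part of $\cN$ inside the box, set
\begin{equation}\label{eq:Psi}
\Psi^\e=\sum_\pm\chi_\pm(v)\,\psi_\pm(\theta(x),z)+\zeta(x_1)\,\Xi(v,x_2),\qquad
\theta(x)=\zeta(x_2)\tout(x_1)-\tin(x_2).
\end{equation}
The smooth function $\bar b\,\theta-A$ vanishes on both axes, so it is $O(|H|)$.

Where $\pm x_1\ge2r/3$, formula \eqref{eq:Psi} reduces to $\psi_\pm(\theta(x),z)$. Where $|x_2|\ge2r/3$, we have $|x_1|<r/3$, and the formula reduces to $I$, that is, to $\Psi_e(p_e-\tin(x_2),z)$ by \eqref{eq:I}. In both cases the first argument, restricted to the relevant connection $e$, equals $\int_{-\infty}^0A(\Phi_sx)\,ds$.

A partition of unity therefore gives a smooth function $\theta_e$ on the strip of $e$ that agrees with these first arguments in the boxes and with this integral on $e$. Then $\bar b\,\theta_e-A=O(|H|)$, and $\max\theta_e<p_e$ if $h_0$ is small. On the strip we set $\Psi^\e=\Psi_e(\theta_e,z)$. This defines a smooth function on $\cN$, and Step 1 gives \eqref{eq:c1} and \eqref{eq:c2} on the strips.

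\textbf{Step 4: estimates in a box.} For a smooth function $G(v,x_2)$, we freeze the coefficients $J$ and $a_{11}$ at $x_1=0$, with an error $O(\delta|v|)$. This gives
\begin{equation}\label{eq:freeze}
\cG(\delta G)=\delta^{-1}\cG_0G+O\big((1+v^2)(|\partial G|+|\partial^2G|)\big),
\end{equation}
where $\partial$ stands for derivatives in $(v,x_2)$.

Let $|v|\ge1$. Then $\Psi^\e=\psi_{\sgn v}(\theta,z)+G$ with $G=\zeta(\delta v)\Xi$, and Step 1 applies to the first term. The function $G$ and its derivatives decay rapidly in $v$, uniformly in $\e$. Also $\cG_0G$ vanishes unless $|v|\ge r/(3\delta)$, so $\delta^{-1}\cG_0G$ decays rapidly as well. By \eqref{eq:freeze},
\[
|\cG(\delta G)|+\sum_{j\le3}\delta^j|\nabla^jG|\lesssim(1+v^2)^{-1}\lesssim\omega,
\]
where the last inequality holds because $|z|\le r|v|$.

Let $|v|\le1$. Then $z$ is bounded, so $\omega\gtrsim1$. Since $\tout(\delta v)$ and its derivatives in $v$ are $O(\delta^2)$, we have $\Psi^\e=I+O(\delta^2)$ in $C^3$ with respect to $(v,x_2)$. This gives \eqref{eq:c1}. As $\cG_0I=0$, formula \eqref{eq:freeze} gives $\cG(\delta\Psi^\e)=O(1)$, which is \eqref{eq:c2}.
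\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $\|f\|_5\le1$. Outside the sets $\cN$, put $\varphi=f+\e w$. For each interior vertex $O$, let $\Psi^\e$ be given by Lemma~\ref{lem:corner} for the slopes of $f$, and write
\[
f=f(O)+c_kH+\tilde f(H)\qquad\text{on }\cN\cap U_k .
\]
By \eqref{eq:freg}, $|\tilde f^{(j)}(h)|\lesssim|h|^{2-j}|\log|h||$ for $j\le3$. Let $\eta=\eta(z)$ be smooth, with $\eta=0$ for $|z|\le1$ and $\eta=1$ for $|z|\ge2$. Let $\zeta_0=\zeta_0(H)$ be smooth, equal to $1$ for $|H|\le h_0/2$ and to $0$ for $|H|$ near $h_0$. On $\cN\cap\overline U_k$, define
\[
\varphi=f(O)+c_kH+\eta\,(\tilde f+\e w)+\zeta_0\,(\delta\Psi^\e-c_kH).
\]
Near $\gamma$ this equals $f(O)+\delta\Psi^\e$, and near $\partial\cN$ it equals $f+\e w$. So $\varphi\in C^3(K)$.

We claim that
\begin{gather}
\|\varphi-f\|\lesssim\delta,\qquad\|\nabla\varphi\|+\delta\|\nabla^2\varphi\|\lesssim1,\label{eq:f1}\\
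|\cG\varphi-\cL f|+\e|\varphi|_3\lesssim\delta\Lambda+\sum_O\bm1_\cN\,(1+\Lambda|\nabla H|^2)\,\omega .\label{eq:f2}
\end{gather}
Outside the sets $\cN$, this follows from \eqref{eq:bulk} and Lemma~\ref{lem:w}. On $\cN\cap U_k$ we consider the terms one at a time; on $\gamma$ the bounds then hold by continuity.

First, $|(\eta\tilde f)^{(j)}|\lesssim\Lambda|H|^{2-j}\bm1_{|z|\ge1}$, where the derivatives are taken in $H$. Hence $\e|\eta\tilde f|_3\lesssim\delta\Lambda$. For $|z|\le2$ we also get
\[
|\cG(\eta\tilde f)|=|\cM(\eta\tilde f)|\lesssim\Lambda|\nabla H|^2+\delta\Lambda .
\]

Second, since $|H|\lesssim|\nabla H|^2$, Lemma~\ref{lem:w} and the Leibniz rule give
\[
|\nabla^j(\eta w)|\lesssim\Lambda\,(|\nabla H|/|H|)^j\,\bm1_{|z|\ge1},\qquad j\le3 .
\]
Therefore $\e|\e\eta w|_3\lesssim\delta\Lambda$, and $\cG(\e\eta w)=-\eta g+O(\Lambda|\nabla H|^2\omega)$.

Third, let $G=\zeta_0(\delta\Psi^\e-c_kH)$. By \eqref{eq:c1}, $G=O(\delta)$ and $\e|G|_3\lesssim\omega+\delta$. Since $\bar b\,\zeta_0=0$ and $\cG H=B$, the bounds \eqref{eq:c1} and \eqref{eq:c2} give $|\cG G|\lesssim\omega+\delta$.

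These estimates prove \eqref{eq:f1} and the bound on $\e|\varphi|_3$. For $|z|\ge2$ we have $\varphi=f+\e w+G$, and the bound on $\cG\varphi-\cL f$ follows from \eqref{eq:bulk}. For $|z|\le2$ we have $\omega\gtrsim1$, and each of $\cL f$, $c_kB$, $\eta g$ and $\cG(\eta\tilde f)$ is $O(1+\Lambda|\nabla H|^2)$. This proves \eqref{eq:f2}.

By Lemma~\ref{lem:occ}, the right-hand side of \eqref{eq:f2} has integral $O(\delta\Lambda)$ with respect to $m$. We now apply Lemma~\ref{lem:diff} to $\varphi$ and use \eqref{eq:f1}. Since $\cL f(O_R)=0$, the integral of $\cL f(Y^\e_s)$ may be extended past $\tau$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{(a)} The family $Y^\e$ is tight by Appendix~\ref{app:tight}. By Proposition~\ref{prop:key}, every limit point solves the martingale problem for the restriction of $\cL$ to $D(\cL^5)$. This space is a core, and the martingale problem for a core of a Feller generator has a unique solution \cite[Theorem 4.4.1]{EK}. So $Y^\e$ converges to $Y^R$. In particular,
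\[
\limsup_{\e\to0}\Prob(\tau\le T)\le\Prob(Y^R_T=O_R).
\]
If $Y$ does not explode, the right-hand side tends to zero as $R\to\infty$, and the stopping can be removed.

\textbf{(b)} Let $F_t=e^{t\cL}F$ and $\nu_t(f)=\E f(Y^\e_t)$. Put
\[
N_t(f)=\nu_0(f)+\int_0^t\nu_s(\cL f)\,ds,\qquad r_t(f)=\nu_t(f)-N_t(f).
\]
By Proposition~\ref{prop:key}, $|r_t(f)|\lesssim\|f\|_5\,\delta\Lambda$ for $t\le T$. The derivative of $s\mapsto N_s(F_{t-s})$ is
\[
\nu_s(\cL F_{t-s})-N_s(\cL F_{t-s})=r_s(\cL F_{t-s}).
\]
Hence
\[
\nu_t(F)-F_t(\pi(x))=r_t(F)+\int_0^tr_s(\cL F_{t-s})\,ds .
\]
It remains to note that $\|\cL F_{t-s}\|_5\le\|F\|_6$.

\textbf{(c)} Fix an interior vertex $O$, a connection $e$, and a point $x\in e$ with $A(x)>0$. If $\gamma$ has $n$ saddles, Euler's formula shows that $n+2\ge3$ edges meet at $O$. So there are slopes satisfying \eqref{eq:gluing} with $c_{k_+(e)}-c_{k_-(e)}=1$. Near $O$, let $F$ solve $\cL_kF=0$ with $F(O)=0$ and these slopes, and cut it off smoothly away from $O$. Then $\cL F$ is smooth and vanishes near all vertices, so $F\in D(\cL^6)$.

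Let $c_\pm(t)$ be the slopes of $F_t$ on $I_{k_\pm(e)}$. By Lemma~\ref{lem:reg} they are continuous in $t$, so $c_+(t)-c_-(t)\ge1/2$ on some interval $[0,t_1]$. In a small ball around $x$, we have $A\gtrsim1$ and, uniformly in $t\le t_1$,
\begin{equation}\label{eq:kink}
F_t-F_t(O)=\frac{c_++c_-}2\,H+\frac{c_+-c_-}2\,|H|+O(|H|^{3/2}).
\end{equation}
Since $|\dot X^\e|\lesssim\e^{-1}$, there is $t_0>0$ such that the process started at $(x,y)$ stays in this ball until time $\e t_0$.

Put $H_s=H(X^\e_s)$. Lemma~\ref{lem:diff} applied to $H$ and to $H^2$ gives $\E H_s=O(\e)$ and $\E H_s^2=O(\e)$ for $s\le\e t_0$. In particular, $|H_s|\le C\delta$ with probability at least $1/2$. Now apply the lemma to $\delta\,\Omega(z)$, where $\Omega(z)=\sqrt{1+z^2}-1\le|z|$. Since $\Omega''>0$,
\[
\E|H_{\e t_0}|\ge\frac1{2\delta}\,\E\int_0^{\e t_0}A(X^\e_s)\,\Omega''(H_s/\delta)\,ds-O(\e)\gtrsim\delta .
\]
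By \eqref{eq:kink}, $\E F_t(Y^\e_{\e t_0})-F_t(O)\gtrsim\delta$. On the other hand, the Markov property at time $\e t_0$ gives
\[
\big|\E F_t(Y^\e_{\e t_0})-F_{t+\e t_0}(O)\big|\le\Delta^\e_t(F)+\Delta^\e_{t+\e t_0}(F).
\]
As $F_{t+\e t_0}(O)=F_t(O)+O(\e)$, the claim follows.
\end{proof}

\appendix

\section{Derivatives near the vertices}\label{app:der}

On $\cN$, an orbit crosses a box in time $O(|\log|h||)$ and has bounded length. Hence
\begin{equation}\label{eq:period}
Q_k(h)\lesssim|\log|h||,\qquad\oint|\nabla H|^2\,dt\lesssim1 .
\end{equation}

\begin{lemma}\label{lem:V}
There is a smooth vector field $V$ on $\cN$ that vanishes at the saddles and satisfies $VH=H$. With $\kappa=1-\operatorname{div}V$, for functions $G$ on $\cN\setminus\gamma$,
\begin{gather}
\bar b\,VG=(V-\kappa)\,\bar b\,G,\qquad\D\oint G\,dt=\oint(V-\kappa)G\,dt,\label{eq:comm}\\
|\nabla^jG|\lesssim\Big(\frac{|\nabla H|}{|H|}\Big)^j\max_Z|ZG|,\label{eq:words}
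\end{gather}
where $Z$ ranges over the words in $V$ and $\bar b$ of length at most $j$. Moreover, $ZA=O(|\nabla H|^2)$ for each word $Z$, and for each $j$
\begin{equation}\label{eq:coef}
|\D^jQ_k|+|\D^jS_k|\lesssim|\log|h||,\qquad|\D^jP_k|\lesssim1 .
\end{equation}
\end{lemma}

\begin{proof}
To construct $V$, join $x_2\partial_2$ near the saddles and $H\nabla H/|\nabla H|^2$ elsewhere by a partition of unity. The rest of the proof is in Euclidean coordinates.

The contraction of the area form with $\bar b$ is $-dH$, and the Lie derivative of $dH$ along $V$ is $dH$. This gives $[V,\bar b]+(\operatorname{div}V)\bar b=\bar b$, which is the first identity in \eqref{eq:comm}. For the second, $\oint G\,dt$ is the flux of $GV/H$ through the orbit. By the divergence theorem and the coarea formula, its derivative in $h$ is
\[
\oint\operatorname{div}(GV/H)\,dt=h^{-1}\oint(V-\kappa)G\,dt .
\]

Let $\mathcal I_j$ be the space of smooth functions on $\cN$ that are $O(|\nabla H|^j)$, that is, that vanish to order $j$ at the saddles. Both $V$ and $\bar b$ vanish at the saddles, so they preserve $\mathcal I_j$. From $VH=H$ we get
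\[
H\partial_1=(\partial_1H)V-V_2\,\bar b,\qquad H\partial_2=(\partial_2H)V+V_1\,\bar b,
\]
with coefficients in $\mathcal I_1$. For a multi-index $\alpha$ of order $j$,
\[
H^{j+1}\partial_i\partial^\alpha=H\partial_i\,(H^j\partial^\alpha)-j(\partial_iH)H^j\partial^\alpha .
\]
By induction, $H^j\partial^\alpha$ is a combination of words of length at most $j$ with coefficients in $\mathcal I_j$. This proves \eqref{eq:words}. Finally, $A\in\mathcal I_2$, so $ZA\in\mathcal I_2$, and \eqref{eq:coef} follows from \eqref{eq:comm} and \eqref{eq:period}.
\end{proof}

\begin{lemma}\label{lem:ext}
Near an exterior vertex $O$, use $h=|H-H(O)|$ as the coordinate. Then $Q_k$ is smooth and positive up to $h=0$, and there are smooth positive functions $m_1,m_2$ such that
\begin{equation}\label{eq:bessel}
(h\,m_1f')'=m_2\,\cL_kf .
\end{equation}
\end{lemma}

\begin{proof}
Replacing $H$ by $\pm(H-H(O))$, we may assume that $O$ is a minimum with $H(O)=0$. In Morse coordinates, $H=|x|^2$ and the area form has a smooth positive density $\varrho$. For smooth $G$,
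\[
\oint G\,dt=\frac12\int_0^{2\pi}(G\varrho)(\sqrt h\cos\alpha,\sqrt h\sin\alpha)\,d\alpha .
\]
This is a smooth even function of $\sqrt h$, and hence a smooth function of $h$ \cite{Wh}. So $Q_k$, $P_k$ and $S_k$ are smooth, with $Q_k(0)>0$ and $P_k(0)=0$.

By the divergence theorem, $P_k'=\oint\operatorname{div}(a\nabla H)\,dt$. Hence
\[
P_k'(0)=Q_k(0)\operatorname{tr}(a\nabla^2H)(O)=2S_k(0),
\]
and this number is positive by (A4). Thus $2S_k/P_k-1/h$ is smooth. Let $m_1$ be the exponential of its primitive, and $m_2=2h\,m_1Q_k/P_k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Inside an edge and at $O_R$, the operator $\cL_k$ has smooth coefficients and $P_k>0$, so the regularity statements are standard there.

Near an exterior vertex, we integrate \eqref{eq:bessel}. The constant of integration vanishes because $f$ is bounded, so
\begin{equation}\label{eq:extint}
f'(h)=\frac1{m_1(h)}\int_0^1(m_2\,\cL f)(sh)\,ds .
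\end{equation}
Therefore $\|f\|_{C^{j+1}}\lesssim\|f\|+\|\cL f\|_{C^j}$. Iterating this inequality gives the stated bounds.

Near an interior vertex,
\begin{equation}\label{eq:ode}
f''=\frac{2}{P_k}\,(Q_k\,\cL f-S_kf').
\end{equation}
The coefficients are $O(|\log|h||)$, and hence integrable. So the slopes exist, $|f'|\lesssim\|f\|_1$, and $|f''|\lesssim\|f\|_1|\log|h||$. This is the case $j=0$ of the following statement: if $\|f\|_{j+1}\le1$, then
\[
\D^if''=O(|\log|h||)\ \text{ for }i\le j,\qquad |\D^if|+|\D^if'|=O(1)\ \text{ for }i\le j+1 .
\]
To pass from $j-1$ to $j$, apply $\D^j$ to \eqref{eq:ode}. Use \eqref{eq:coef}, the bound $P_k\gtrsim1$, and the induction hypothesis for both $f$ and $\cL f$. Then use $\D f'=hf''$ and $\D f=hf'$. This proves \eqref{eq:freg}.

It remains to check the hypotheses of the Hille--Yosida theorem \cite[Theorem 4.2.2]{EK}: a dense domain, the positive maximum principle, and the range condition. The domain contains the smooth functions that are constant near the vertices, so it is dense.

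The maximum principle is clear inside the edges and at $O_R$. Suppose that $f$ has a maximum at an interior vertex. Its outward derivatives are then non-positive, so they all vanish by \eqref{eq:gluing}. If $\cL f$ were positive at the vertex, \eqref{eq:ode} would force $f$ to increase along the edges, which is impossible. At an exterior vertex the same conclusion follows from \eqref{eq:extint}.

For the range condition, let $F\in C(\mathbb G_R)$ and consider $f-\cL_kf=F$ on one edge. Every solution is $C^1$ up to an interior vertex and up to $O_R$. At an exterior vertex, \eqref{eq:extint} becomes a Volterra equation, which has exactly one solution for each value of $f(0)$. So the solutions that are continuous on the closed edge form an affine space, whose dimension is the number of ends of the edge that are not exterior. An interior vertex of degree $d$ imposes $d-1$ continuity conditions and the condition \eqref{eq:gluing}, and $O_R$ imposes the condition $f=F$. We obtain a square linear system. It is injective by the maximum principle, and hence solvable.

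Finally, the paths are continuous because $\cL$ is a local operator (see \cite[Section 4.2]{EK}).
\end{proof}

\section{Time spent near the separatrix}\label{app:occ}

\begin{proof}[Proof of Lemma~\ref{lem:occ}]
We apply \eqref{eq:weak} to three test functions. Primes on $\omega$ denote derivatives in $z$, and $|\omega'|+|\omega''|\lesssim\omega$. Note that $\omega\lesssim\e$ wherever $|H|$ is bounded below, so such regions contribute only $O(\e)$.

\textbf{Step 1.} Let $\varphi=\e\,\Omega(z)$, where $\Omega(0)=0$ and $\Omega'=\arctan$. The right-hand side of \eqref{eq:weak} is $O(\delta)$, and $\cG\varphi=\frac12A\omega+O(\delta)$. Hence
\begin{equation}\label{eq:o1}
\int A\,\omega\,dm\lesssim\delta .
\end{equation}

\textbf{Step 2.} Let $\chi$ be a fixed smooth function supported in $\cN$, and $\varphi=\e\chi\omega$. The right-hand side of \eqref{eq:weak} is again $O(\delta)$, and
\[
\cG\varphi=\omega\,\bar b\,\chi+\tfrac12\chi A\omega''+O(\delta).
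\]
By \eqref{eq:o1}, $|\int\omega\,\bar b\,\chi\,dm|\lesssim\delta$. The first bound of the lemma therefore follows once we find $\chi$ and $C$ such that
\begin{equation}\label{eq:chi}
\bar b\,\chi+CA\gtrsim|\nabla H|^2\qquad\text{in a neighborhood of }\gamma .
\end{equation}

In the boxes of size $r/2$, take $\chi=x_1^2$ near $\gamma$. There $\bar b\,\chi=2Jx_1^2$, while $A\ge0$ and $A\ge\frac12a_{11}x_2^2-C'x_1^2$. So \eqref{eq:chi} holds there for every $C\ge1$. Continue $\chi$ along each connection so that $\bar b\,\chi>0$ until the connection enters the full box of the saddle where it ends. Inside that box, where $A>0$ on the connection, bring $\chi$ back to zero. Extend $\chi$ smoothly off $\gamma$. On the compact part of $\gamma$ outside the small open boxes, $\bar b\,\chi>0$ wherever $A=0$. Thus \eqref{eq:chi} holds for large $C$.

\textbf{Step 3.} In a box, let $\Upsilon(v)=\frac12\log(c_0+v^2)$, where $c_0\ge1$ is such that $Jc_0\ge a_{11}$ throughout the box. Then $0\le\Upsilon\lesssim\Lambda$, the derivatives of $\Upsilon$ are bounded, and
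\[
Jv\Upsilon'+\tfrac12a_{11}\Upsilon''=\frac{Jv^4+(Jc_0-\frac12a_{11})v^2+\frac12a_{11}c_0}{(c_0+v^2)^2}\ge c>0 .
\]
Take $\varphi=\e\,\zeta_1\Upsilon(v)\,\omega$ with $\zeta_1=\zeta(x_1)\zeta(x_2)$. The right-hand side of \eqref{eq:weak} is $O(\delta\Lambda)$, and
\[
\cG\varphi=\zeta_1\omega\,\big(Jv\Upsilon'+\tfrac12a_{11}\Upsilon''\big)+\Upsilon\omega\,\bar b\,\zeta_1+\tfrac12\zeta_1\Upsilon A\omega''+\zeta_1\Upsilon'\omega'\,(a\nabla H)_1+O(\delta\Lambda).
\]
The second and third terms are $O(\Lambda|\nabla H|^2\omega)$, because $\zeta_1$ is constant near the saddle. The fourth is at most $\frac c2\zeta_1\omega+C|\nabla H|^2\omega$ in absolute value. So
\[
\cG\varphi\ge\tfrac c2\,\zeta_1\omega-C\Lambda|\nabla H|^2\omega-C\delta\Lambda\qquad\text{in the box},
\]
and Step 2 gives $\int\zeta_1\omega\,dm\lesssim\delta\Lambda$. On the part of $\cN$ outside the boxes of size $r/3$ we have $|\nabla H|\gtrsim1$, so Step 2 applies directly. This proves the second bound.
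\end{proof}

\section{Tightness}\label{app:tight}

Let $f$ be smooth on the edges and constant near the vertices. Then $f$ and $f^2$ belong to $D(\cL^5)$. For stopping times $\sigma\le\sigma'\le(\sigma+s)\wedge T$, Proposition~\ref{prop:key} and optional stopping give
\begin{align*}
\E\big(f(Y^\e_{\sigma'})-f(Y^\e_\sigma)\big)^2
&=\E\big[f^2(Y^\e_{\sigma'})-f^2(Y^\e_\sigma)\big]-2\,\E\big[f(Y^\e_\sigma)\big(f(Y^\e_{\sigma'})-f(Y^\e_\sigma)\big)\big]\\
&\le C_f\,(s+\delta\Lambda).
\end{align*}
By Aldous's criterion \cite{Al}, $f(Y^\e)$ is tight along any sequence $\e\to0$. Such functions $f$ are dense in $C(\mathbb G_R)$, and $\mathbb G_R$ is compact. Hence $Y^\e$ is tight in the Skorokhod space \cite[Theorem 3.9.1]{EK}. Its paths are continuous, so it is tight in $C([0,\infty),\mathbb G_R)$.

\end{document}
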